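\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Growth and periodicity of slopes]{Growth and periodicity of slopes
for Drinfeld cuspforms of general level and rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

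\begin{abstract}
Let $F$ be a global function field of characteristic $p$ and $\wp$ a finite
place of norm $Q$. We consider the $U$-operator at $\wp$ on Drinfeld cuspforms
over $F$ of level $\Gamma_1(\wp)$ at $\wp$ and of any sufficiently small tame
level, and on their analogues of rank $r$ defined by the Steinberg module.
Suppose $Q\geq 3$ if $r=2$ and $Q\geq 3r-1$ if $r\geq 3$. We prove that the
$i$-th slope has the exact order of growth $i^{1/(r-1)}$, uniformly in the
weight. We deduce that the $s$-th distinct slope and its multiplicity are
eventually periodic in the weight, with a $p$-power period. The main step is to
show that the slope of the newforms of a large weight $k\leq p^m$ reappears,
with multiplicity of order at least $k^{r-1}$, in every larger weight congruent
to $k$ modulo $p^m$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a global function field of characteristic $p$ with constant field
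$\bF_q$. Fix a place $\infty$ of $F$, and let $A$ be the ring of functions
regular away from $\infty$. Let $\wp$ be a maximal ideal of $A$ and put
$Q=|A/\wp|$. We write $\bA_f$ for the ring of adeles away from $\infty$, and
$\bA_f^\wp$ for that away from $\infty$ and $\wp$. We also fix an integer
$r\geq 2$ and a tame level, that is, a compact open subgroup
$\cK\subseteq \GL_r(\bA_f^\wp)$.

For $r=2$, let $S_k$ be the space of Drinfeld cuspforms of weight $k$ whose
level is $\cK$ away from $\wp$ and the pro-$p$ Iwahori subgroup at $\wp$.
Teitelbaum \cite{Tei} described it in terms of the Steinberg module. His
description makes sense for any $r$, and for $r\geq 3$ we take it as the
definition of $S_k$ (see \S\ref{SecMain}). On $S_k$ we have the Hecke operator
$U$ attached to $\diag(\varpi,\ldots,\varpi,1)$, where $\varpi$ is a
uniformizer at $\wp$. For example, suppose $A=\bF_q[t]$ and $r=2$, and let
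$\cK$ consist of the integral matrices with last row $(0,1)$ modulo an ideal
$\frn$ prime to $\wp$. Then $S_k$ is a direct sum of $(Q-1)/(q-1)$ copies of
$S_k(\Gamma_1(\frn\wp))$, and for the monic generator $\varpi$ of $\wp$ we have
\[
(Uf)(z)=\frac{1}{\varpi}\sum_{\deg b<\deg\varpi}
f\left(\frac{z+b}{\varpi}\right).
\]

By a slope we mean the $\wp$-adic valuation of a non-zero eigenvalue of $U$.
Let $\lambda_1(k)\leq\lambda_2(k)\leq\cdots$ be the slopes on $S_k$ counted
with multiplicity, $\alpha_1(k)<\alpha_2(k)<\cdots$ the distinct ones and
$d(k,\alpha)$ the multiplicity of $\alpha$.

Lower bounds for slopes and their $p$-adic variation with $k$ have been studied
in \cite{Ha1,Ha2,NR}. Upper bounds are a different problem. The operator $U$
has a large kernel, and local constancy of $d(k,\alpha)$ does not prevent all
but a bounded number of slopes from tending to infinity along a $p$-adically
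convergent sequence of weights. For $A=\bF_q[t]$, $r=2$ and level
$\Gamma_1(t^e)$, Hattori \cite{Ha4} recently bounded $\lambda_i(k)$ linearly in
$i$ and proved that $\alpha_s(k)$ is eventually periodic in $k$. His proof rests
on the explicit matrix of $U$ found by Bandini--Valentino \cite{BV} and on a
symmetry of that matrix \cite{Ha3}, both of which are specific to level
$\Gamma_1(t)$. In rank three and level $t$, periodic patterns of slopes were
observed numerically by B\"ockle--Gr\"af--Kaiser \cite{BGK}. We know of no such
upper bound in the literature for a prime of higher degree, for another ring
$A$, or for a higher rank.

We determine the order of growth of the slopes in all these situations, under
the following assumptions.
\begin{itemize}
\item[(H1)] The group of scalars $Z=\bF_q^\times\cap\cK$ has order prime to $r$.
\item[(H2)] We have $Q\geq 3$ if $r=2$, and $Q\geq 3r-1$ if $r\geq 3$.
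\end{itemize}
The first holds for all sufficiently small $\cK$. In the example above it holds
whenever $\frn\neq A$ or $q$ is even. The second excludes at most finitely many
$\wp$.

\begin{thm}[Theorem \ref{Main}]\label{MainIntro}
Assume {\rm (H1)} and {\rm (H2)}. There is a constant $C>1$, depending only on
$A$, $\wp$, $r$ and $\cK$, with the following properties.
\begin{enumerate}
\item If $i\geq 1$ and $k\geq Ci^{1/(r-1)}$, then $\lambda_i(k)$ exists and
\[
C^{-1}i^{1/(r-1)}-1\leq \lambda_i(k)\leq Ci^{1/(r-1)}.
\]
\item For any $s\geq 1$ there is a $p$-power $P\leq C^s$ such that, for all
$k\geq C^s$, the slope $\alpha_s(k)$ exists, is at most $C^s$ and satisfies
\[
\alpha_s(k+P)=\alpha_s(k),\qquad d(k+P,\alpha_s(k))=d(k,\alpha_s(k)).
\]
\end{enumerate}
\end{thm}

The upper bound comes from the newforms, whose slope in weight $k$ is
$(r-1)(k-r)/r$. We show that this slope persists in congruent weights.

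\begin{thm}[Theorem \ref{Propagate}]\label{PropagateIntro}
Assume {\rm (H1)} and {\rm (H2)}. There are constants $c,k_0>0$ such that, if
$k_0\leq k\leq p^m$, $k'\geq k$ and $k'\equiv k\bmod p^m$, then
\[
d\left(k',\tfrac{r-1}{r}(k-r)\right)\geq ck^{r-1}.
\]
\end{thm}

To explain the proof, put $\Phi_k(Y)=\det(1-YU\mid S_k)$. Comparing the
coefficients of $\Phi_k$ and $\Phi_{k'}$ modulo $\varpi^{p^m}$, as in Wan's
work on the Gouv\^ea--Mazur conjecture \cite{Wan}, only controls slopes of size
$O(p^{m/r})$. This does not reach the newform slope of a weight $k$ of size
$p^m$.

We therefore estimate the values of the characteristic polynomial, on a
suitable subquotient of $S_{k'}$, near the reciprocal of a newform eigenvalue
of weight $k$. The eigenspace is large, so that many rows of the determinant
become small at once. Under (H2) this outweighs the size of the other rows, and
the non-archimedean Jensen formula produces many zeros (Lemma \ref{Jensen}).
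The estimate uses the growing divisibility of the columns of $U$ to improve a
congruence between determinants, a technique applied to the coefficients of
$\Phi_k$ in \cite{Ha1}. No explicit formula for $U$ is needed.

\section{Growth of slopes}\label{SecMain}

Let $E$ be the completion of $F$ at $\wp$ and $O=\bF[[\varpi]]$ its ring of
integers, so that $|\bF|=Q$. Let $\bC_\wp$ be the completion of an algebraic
closure of $E$, with valuation ring $R$ and valuation $v$ normalized by
$v(\varpi)=1$. Let $\Fb\subseteq R$ be the algebraic closure of $\bF$. We write
$x_+=\max\{x,0\}$. Implied constants depend only on $A$, $\wp$, $r$ and $\cK$.

Put $G=\GL_r(E)$. Let $I\subseteq\GL_r(O)$ be the group of matrices which are
upper triangular modulo $\varpi$, let $I_1$ be its pro-$p$ Sylow subgroup and
let $D$ be the group of diagonal matrices in $\GL_r(\bF)$. Thus
$I=D\ltimes I_1$. Put $\eta=\diag(\varpi,\ldots,\varpi,1)$. Reducing modulo
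$\varpi$, we see that any $g=(g_{ij})\in I_1\eta I_1$ satisfies
\begin{equation}\label{EqnCoset}
g_{ij}\equiv 0\bmod\varpi\quad (j<r),\qquad g_{rr}\equiv 1\bmod \varpi.
\end{equation}

Let $\St$ be the Steinberg module of $\GL_r(F)$ over $\Fb$, namely the top
reduced homology of the Tits building. Consider the module of coinvariants
\[
\cX=\bigl(\St\otimes\Fb[\GL_r(\bA_f)/\cK]\bigr)_{\GL_r(F)},
\]
on which $g\in G$ acts by $s\otimes[y]\mapsto s\otimes[yg^{-1}]$. Let
$J\subseteq G$ be a compact open subgroup. Choose representatives $y$ of the
finite set $\GL_r(F)\backslash\GL_r(\bA_f)/\cK J$ with trivial component at
$\wp$, and put $\Gamma_y=\GL_r(F)\cap y\cK Jy^{-1}$. Then
\begin{equation}\label{EqnInd}
\cX|_J\simeq\bigoplus_y\Fb[J]\otimes_{\Fb[\Gamma_y]}\St.
\end{equation}
For any $\Fb[J]$-module $V$, we put
\[
S_J(V)=(\cX\otimes V)_J\simeq\bigoplus_y(\St\otimes V)_{\Gamma_y}.
\]
If the action on $V$ extends to a monoid containing $JgJ$, we have the Hecke
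operator
\[
T_g(x\otimes e)=\sum_{h\in J\backslash JgJ}hx\otimes he.
\]
We write $S(V)=S_{I_1}(V)$ and $U=T_\eta$. The group $D$ acts diagonally on
$S(V)$ and commutes with $U$. Let $\zeta$ be the automorphism of $S(V)$ given by
letting the scalar $\varpi^{1-r}\in G$ act on the factor $\cX$ only. It commutes
with $U$ and $D$.

Let $M_r(O)$ act on $R[X_1,\ldots,X_r]$ by $gX_j=\sum_ig_{ij}X_i$, and let $V_h$
be the homogeneous part of degree $h$. For $k\geq r$, we define
\[
S_k=S(V_{k-r})\otimes_R\bC_\wp.
\]
For $r=2$, the space of Drinfeld cuspforms is given, up to a change of the field
of scalars and compatibly with Hecke operators, by the same formula with the
divided power in place of the symmetric power \cite{Tei,Boe}. These two
representations have the same Jordan--H\"older factors. Hence, by the next
lemma, they give the same polynomial $\Phi_k$.

\begin{lem}\label{Proj}
The $\Fb[J]$-module $\cX$ is finitely generated and projective. In particular,
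the functor $S_J$ is exact.
\end{lem}
\begin{proof}
By (\ref{EqnInd}), it suffices to prove this for $\St$ over $\Gamma=\Gamma_y$.
It is known that the Steinberg module is finitely generated and projective over
the group ring of a principal congruence subgroup of non-trivial level
(\cite[II.2.9]{Ser} for $r=2$ and \cite[\S5]{BCV} in general). Choose such a
subgroup $\Gamma'\subseteq\Gamma$. It has finite index, and $\St$ is finitely
generated over $\Gamma$.

A finite $p$-subgroup of $\GL_r(F)$ lies in the unipotent radical of a Borel
subgroup, over which $\St$ is free by the Solomon--Tits theorem. Thus $\St$ is
projective over every finite subgroup of $\Gamma$. The group $\Gamma$ acts with
finite stabilizers on the Bruhat--Tits building at $\infty$, which is
contractible. Tensoring its chain complex with $\St$, we see that the projective
dimension $e$ of $\St$ over $\Gamma$ is finite. The functor
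$\Ext^e_\Gamma(\St,-)$ is right exact, and every $\Gamma$-module is a quotient
of one coinduced from $\Gamma'$. If $e>0$, Shapiro's lemma would show that this
functor vanishes. Hence $e=0$.
\end{proof}

Let $P=p^m$. The ideal $\fra=(X_1^P,\ldots,X_r^P)$ is stable under $M_r(O)$. Let
$B_n$ be the part of degree $n$ of $R[X_1,\ldots,X_r]/\fra$, and let $V_j^{(m)}$
be the module of forms of degree $j$ in $X_1^P,\ldots,X_r^P$. Since $\fra$ is
generated by a regular sequence, the $\fra$-adic filtration of $V_h$ has the
graded pieces
\begin{equation}\label{EqnGraded}
B_n\otimes V_j^{(m)}\qquad (n,j\geq 0,\ n+jP=h).
\end{equation}

\begin{dfn}
By a monomial module we mean one of the modules $V_h$, $B_n$ and
$B_n\otimes V_j^{(m)}$, with its $R$-basis of monomials or of tensor products of
monomials. The depth $w(e)$ of a basis vector $e$ is its total degree in
$X_1,\ldots,X_{r-1}$.
\end{dfn}

Choose eigenvectors $x_1,\ldots,x_d\in\cX$ for $D$ which lift a basis of
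$\cX_{I_1}$.

\begin{lem}\label{Matrix}
For any monomial module $V$, we have $S(V)=\bigoplus_{i=1}^dx_i\otimes V$.
Modulo any given power of $\varpi$, each of $U$ and $\zeta U$ acts through a
$d\times d$ matrix, independent of $V$, whose entries are $\Fb$-linear
combinations of elements of $I_1\eta I_1$. In particular, both operators send
$x_i\otimes e$ into $\varpi^{w(e)}S(V)$.
\end{lem}
\begin{proof}
Put $J_N=1+\varpi^NM_r(O)$ for $N\geq 1$. This group acts trivially on
$V/\varpi^NV$, so that $V$ is a module over the local ring
$\Lambda=\varprojlim_N\Fb[I_1/J_N]$. By Lemma \ref{Proj}, the module
$\Lambda\otimes_{\Fb[I_1]}\cX$ is free with basis $x_1,\ldots,x_d$. This gives
the first assertion. If $hx_j=\sum_ic_ix_i$ with $c_i\in\Lambda$, then
$hx_j\otimes he=\sum_ix_i\otimes c_i^*he$ in $S(V)$, where $*$ is induced by the
inversion of $I_1$. Approximating the $c_i^*$ by elements of $\Fb[I_1]$, we
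obtain the second assertion for $U$, and the same argument applies to $\zeta U$.
The last assertion follows from (\ref{EqnCoset}).
\end{proof}

We also call $w(e)$ the depth of $x_i\otimes e$. These vectors form a basis of
$S(V)$ consisting of eigenvectors for $D$. The following lemma is proved by the
standard method of \cite{Wan}; compare \cite{Ha1,Ha2}.

\begin{lem}\label{Hodge}
Let $\alpha\geq 0$ and put $M(\alpha)=d(2\alpha+2)^{r-1}$.
\begin{enumerate}
\item\label{Hodge1} At most $M(\alpha)$ slopes on $S_k$, counted with
multiplicity, are $\leq\alpha$.
\item\label{Hodge2} Let $P>\alpha M(\alpha)$ be a $p$-power. If $k,k'\geq P+r$
and $k\equiv k'\bmod P$, then $d(k,\beta)=d(k',\beta)$ for all
$\beta\leq\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
At most $d(x+1)^{r-1}$ basis vectors have depth $\leq x$. Thus the $l$-th
smallest depth is at least $(l/d)^{1/(r-1)}-1$. Write $\Phi_k=\sum_ia_iY^i$.
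Expanding $a_i$ into principal minors and using Lemma \ref{Matrix}, we obtain
\[
v(a_i)\geq\sum_{l=1}^i\left((l/d)^{1/(r-1)}-1\right)
\geq i\left(\tfrac12(i/d)^{1/(r-1)}-1\right).
\]
If exactly $i$ slopes are $\leq\alpha$, then $v(a_i)\leq i\alpha$. This gives
(\ref{Hodge1}).

Modulo $\varpi^P$, the polynomial $\Phi_k$ depends only on the principal block
of $U$ indexed by the vectors of depth less than $P$. Let $k'=k+jP$ with
$j\geq 0$. Multiplication by $X_r^{jP}$ matches these vectors in the two
weights. For $g\in I_1\eta I_1$, we have
\[
(gX_r)^{jP}\equiv X_r^{jP}\bmod(\varpi^P,X_1^P,\ldots,X_{r-1}^P).
\]
Hence the two blocks are congruent, and $\Phi_k\equiv\Phi_{k'}\bmod\varpi^P$.

For $0\leq\beta\leq\alpha$, the number $d(k,\beta)$ is the difference of the
largest and the smallest index $i$ minimizing $v(a_i)-i\beta$. Any such $i$
satisfies $i\leq M(\alpha)$ and $v(a_i)\leq i\beta<P$, so that the $i$-th
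coefficients of $\Phi_k$ and $\Phi_{k'}$ have the same valuation. The same holds
with $k$ and $k'$ exchanged. Therefore the two minima agree and are attained at
the same indices, which proves (\ref{Hodge2}).
\end{proof}

Next we count newforms. For a character $\psi:\bF^\times\to\Fb^\times$, let
$d_\psi$ be the number of $x_i$ on which the group of scalars
$\bF^\times\subseteq D$ acts by $\psi$.

\begin{lem}\label{Central}
If $\psi$ is trivial on $Z$, then $d_\psi>0$.
\end{lem}
\begin{proof}
Put $J=\bF^\times\times I_1$ and $\Gamma=\GL_r(F)\cap\cK J$. Since $\St$ is
projective over $\Gamma$, there is a non-zero $\Gamma$-linear map
$\St\to\Fb[\Gamma]$. Its image is fixed by $Z$, as scalars act trivially on
$\St$. The kernel of the projection $\Gamma\to I_1$ is $Z$, whose order is prime
to $p$. Hence the ring homomorphism
\[
\Fb[\Gamma]\to\Fb[I_1],\qquad zg\mapsto\psi(z)g\quad(z\in\bF^\times,\ g\in I_1)
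\]
is injective on the $Z$-invariants. For large $N$, the composite
$\St\to\Fb[I_1/J_N]$ is therefore non-zero. By (\ref{EqnInd}), the $J$-module
$\cX$ has a non-zero quotient on which $\bF^\times$ acts by $\psi$ and $I_1$
acts through a finite $p$-group. The $I_1$-coinvariants of this quotient do not
vanish.
\end{proof}

From now on we assume (H1). Let $1\leq n\leq 2P$. By (H1) we can choose a
character $\xi$ of $\bF^\times$ such that $\psi(z)=z^{-n}\xi(z)^{-r}$ is trivial
on $Z$. Put
\[
\delta=\frac{d_\psi}{(r-1)!\,(Q-1)^{r-1}}.
\]
By Lemma \ref{Central}, this number lies in a fixed finite set of positive
numbers. Let $L_0\subseteq S(B_n)$ be the eigenspace on which $D$ acts by
$\xi^{-1}\circ\det$.

\begin{lem}\label{Count}
Let $\chi$ be a character of $D$ which agrees with $\xi^{-r}$ on $\bF^\times$,
and let $0\leq x\leq n$. Then
\[
\sum_u(x-w(u))_+\leq\frac{\delta x^r}{r}+O(n^{r-1}),
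\]
where $u$ runs over the basis vectors of $S(B_n)$ on which $D$ acts by $\chi$.
\end{lem}
\begin{proof}
For such a vector $x_i\otimes X_1^{a_1}\cdots X_r^{a_r}$ there are $d_\psi$
possible indices $i$, and $i$ determines $a_1,\ldots,a_{r-1}$ modulo $Q-1$. Thus,
for $0\leq y\leq n$, at most $\delta y^{r-1}+O(n^{r-2})$ of these vectors have
depth $\leq y$. Integrating over $0\leq y\leq x$ gives the lemma.
\end{proof}

\begin{prop}\label{New}
The kernel of $\zeta U^r-\varpi^{(r-1)n}$ on $L_0\otimes_R\bC_\wp$ has dimension
at least
\[
\left(1-\frac{r}{Q+1}\right)(r-1)!\,\delta\rank B_n-O(n^{r-2}).
\]
\end{prop}
\begin{proof}
Extend $\xi$ to $E^\times$ trivially on $\varpi$ and $1+\varpi O$, and consider
the representation $V=(B_n\otimes_R\bC_\wp)\otimes(\xi\circ\det)$ of $G$. Then
$L_0\otimes_R\bC_\wp=S_I(V)$, and $U$ corresponds to the operator $T_\eta$ of
level $I$.

Let $s_0,\ldots,s_{r-1}$ be the simple affine reflections and
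$K_i=I\cup Is_iI$ the corresponding parahoric subgroups. Put
\[
W=\ker\Bigl(S_I(V)\to\bigoplus_{i=0}^{r-1}S_{K_i}(V)\Bigr).
\]
The operator $1+T_{s_i}$ is the projection to $S_{K_i}(V)$ followed by the
transfer, so that $T_{s_i}=-1$ on $W$. Let $\Pi$ be the standard monomial matrix
normalizing $I$ with $\Pi^r=\varpi$. It permutes the $K_i$, and thus $T_\Pi$
preserves $W$. In the extended affine Weyl group, $\eta$ is the product of
$\Pi^{r-1}$ and a reduced word of length $r-1$ in the $s_i$. By the braid
relations of the Iwahori--Hecke algebra, we have $U=(-T_\Pi)^{r-1}$ on $W$.
Hence $U^r$ acts on $W$ as the scalar matrix $\varpi^{r-1}\in G$ does, that is,
as $\varpi^{(r-1)n}\zeta^{-1}$.

It remains to bound $\dim W$. Let $J$ be $I$ or one of the $K_i$, with pro-$p$
radical $J^+$ and finite quotient $\bar J=J/J^+$. By Lemma \ref{Proj}, the
$\bar J$-module $\cX_{J^+}$ is projective, and $\dim S_J(V)$ is unchanged when
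$V$ is replaced by the semisimplified reduction of a $J$-stable lattice.
Denoting Brauer characters by $\beta$, we obtain
\[
\dim S_J(V)=\frac{1}{|\bar J|}\sum_g\beta_{\cX_{J^+}}(g)\,\beta_V(g),
\]
where $g$ runs over the elements of $\bar J$ of order prime to $p$.

Lift $g$ to an element of $J$ of the same order, and let
$\epsilon_1,\ldots,\epsilon_r$ be the complex lifts of its eigenvalues. Up to a
root of unity, $\beta_V(g)$ is the coefficient of $Y^n$ in
\[
\prod_{l=1}^r\frac{1-(\epsilon_lY)^P}{1-\epsilon_lY}.
\]
If $g\notin\bF^\times$, then the roots of the denominator have multiplicity at
most $r-1$ and $\beta_V(g)=O(n^{r-2})$. The terms with $g\in\bF^\times$ add up
to $(Q-1)\dim V$ times the dimension of the $\psi$-part of $\cX_{J^+}$. This part
is free over the $p$-group $I_1/J^+$, so that its dimension is
$[I_1:J^+]d_\psi$. Therefore
\[
\dim S_J(V)=\frac{(Q-1)d_\psi}{[J:I_1]}\rank B_n+O(n^{r-2}).
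\]
Since $[I:I_1]=(Q-1)^r$ and $[K_i:I]=Q+1$, the proposition follows.
\end{proof}

The next lemma shows that a large eigenspace partly survives a perturbation.

\begin{lem}\label{Jensen}
Let $T$ be a square matrix over $R$ indexed by a finite set
$\Sigma=\Sigma_0\sqcup\Sigma_1$, and $T_0$ one indexed by $\Sigma_0$. Let
$P\geq 1$ and $w_i\geq 0$ $(i\in\Sigma)$ be integers, and let $\lambda\in R$
have valuation $\alpha\leq P$. Assume the following.
\begin{enumerate}
\item\label{J1} The $i$-th column of $T$ is divisible by $\varpi^{w_i}$, and
$w_i\geq P$ for $i\in\Sigma_1$.
\item\label{J2} We have $T_{li}\equiv(T_0)_{li}\bmod\varpi^{P+w_i}$ for
$l,i\in\Sigma_0$.
\item\label{J3} The kernel of $T_0-\lambda$ has rank at least $\mu$, for an
integer $\mu\geq 0$.
\end{enumerate}
Let $\nu$ be the number of eigenvalues of $T$ of valuation $\alpha$, counted
with multiplicity. Then, for any $0\leq x\leq\alpha$, we have
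\begin{equation}\label{EqnJensen}
P\nu\geq\mu(P-\alpha+x)-\sum_{i\in\Sigma_0}(\alpha-w_i)_+
-\sum_{i\in\Sigma_1}(P+x-w_i)_+.
\end{equation}
\end{lem}
\begin{proof}
Let $\Delta$ be the right-hand side of (\ref{EqnJensen}) and put
\[
f(y)=\det\bigl(1-(1+y)\lambda^{-1}T\bigr)=\sum_jc_jy^j.
\]
We claim that $v(f(y))\geq\Delta$ whenever $v(y)\geq P$.

The row vectors $\ell\in R^{\Sigma_0}$ with $\ell T_0=\lambda\ell$ form a direct
summand of rank at least $\mu$. Hence there is an invertible matrix $B$ over $R$,
indexed by $\Sigma$, having $\mu$ rows which are such vectors extended by zero.
We call these rows special. In the matrix $B(1-(1+y)\lambda^{-1}T)$, every entry
of the $i$-th column has valuation at least $-(\alpha-w_i)_+$.

Consider the row coming from a special row $\ell$. Its entry at $i\in\Sigma_0$ is
\[
-y\ell_i-(1+y)\lambda^{-1}\sum_{l\in\Sigma_0}\ell_l\bigl(T_{li}-(T_0)_{li}\bigr),
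\]
which has valuation at least $P-(\alpha-w_i)_+$. Its entry at $i\in\Sigma_1$ has
valuation at least $w_i-\alpha$, and there $(\alpha-w_i)_+=0$. So in a special
row the bound for the $i$-th column improves by $e_i$, where $e_i=P$ for
$i\in\Sigma_0$ and $e_i=w_i-\alpha$ for $i\in\Sigma_1$. We have
\[
e_i\geq
\begin{cases}
P-\alpha+x&(i\in\Sigma_0),\\
P-\alpha+x-(P+x-w_i)_+&(i\in\Sigma_1).
\end{cases}
\]
Each term of the determinant meets the special rows in $\mu$ distinct columns.
This proves the claim.

Since the residue field of $R$ is infinite, the claim implies
$v(c_j)+jP\geq\Delta$ for all $j$. Let $j_0$ be the least index at which $v(c_j)$
is minimal. From $f(-1)=1$ we get $v(c_{j_0})\leq 0$, and thus $j_0P\geq\Delta$.
By the Newton polygon, $f$ has exactly $j_0$ roots $y$ of positive valuation.
They give the eigenvalues $\lambda/(1+y)$ of $T$, so that $\nu\geq j_0$.
\end{proof}

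For $0<\phi\leq 1$, we put
\[
\tau(\phi)=\left(\frac{\phi}{r(r-1)}\right)^{1/(r-1)},\quad
b(\phi)=\left(1-\frac1r\right)^r+\phi\left(1-\frac1r\right)(1-\tau(\phi)).
\]
Since $(1-1/r)^{r-1}\geq 1/r$, we have $\tau(\phi)\leq 1-1/r$.

\begin{lem}\label{Num}
Under {\rm (H2)}, there is a number $\phi$ with $0<\phi<1-r/(Q+1)$ and
$b(\phi)<\phi$.
\end{lem}
\begin{proof}
Put $\phi_0=1/2$ if $r=2$ and $\phi_0=2/3$ if $r\geq 3$. Then (H2) says
$\phi_0\leq 1-r/(Q+1)$, and by continuity it suffices to show
$b(\phi_0)<\phi_0$. For $r=2$ we have $b(\phi_0)=7/16$. For $r\geq 3$ the
inequality reads
\[
\left(1-\frac1r\right)^r<\frac23\left(\frac1r+\left(1-\frac1r\right)\tau_r\right),
\qquad\tau_r=\left(\frac{2}{3r(r-1)}\right)^{1/(r-1)}.
\]
The function $g(x)=\log(3x(x+1)/2)$ satisfies $xg'(x)<2<g(x)$ for $x\geq 2$.
Hence $g(x)/x$ decreases, and $\tau_r$ increases with $r$. We have
\[
\tau_3=1/3,\quad\tau_5>0.42,\quad\tau_7>1/2,\quad\tau_{10}>0.57.
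\]
For $r=3,4$ the right-hand side is therefore at least $1/3>(3/4)^4$. For $r=5,6$
it exceeds $0.34>(5/6)^6$. For $r\geq 7$ it exceeds $0.37>1/e$. As $(1-1/r)^r$
increases to $1/e$, the lemma follows.
\end{proof}

\begin{thm}\label{Propagate}
Assume {\rm (H1)} and {\rm (H2)}. There are constants $c,n_0>0$ and
$0<\theta<1/r$ with the following property. If $P$ is a $p$-power,
$n_0\leq n\leq(1+\theta)P$ and $k=r+n+jP$ with $j\geq 0$, then
\[
d\left(k,\tfrac{r-1}{r}n\right)\geq cn^{r-1}.
\]
\end{thm}
\begin{proof}
Take $\phi$ as in Lemma \ref{Num}, and write $\tau=\tau(\phi)$ and $b=b(\phi)$.
Choose $0<\theta<1/r$ so small that
\begin{equation}\label{EqnTheta}
(1+\theta)b<\phi<\left(1-\frac{r}{Q+1}\right)(1-r\theta^{r-1}).
\end{equation}
Put $\alpha=(r-1)n/r$, so that $\alpha\leq P$. Let $\lambda\in R$ satisfy
$\lambda^r=\varpi^{(r-1)n}$.

Write $P=p^m$. Let $L\subseteq S(B_n\otimes V_j^{(m)})$ be the eigenspace on
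which $g\in D$ acts by $\xi(\det g)^{-1}g_{rr}^{jP}$. By (\ref{EqnGraded}) and
Lemma \ref{Proj}, the space $L\otimes_R\bC_\wp$ is a subquotient of $S_k$,
compatibly with $U$. Define an operator $T$ on $L^r$ by
\[
T(u_1,\ldots,u_r)=(\zeta Uu_r,Uu_1,\ldots,Uu_{r-1}),
\]
and define $T_0$ on $L_0^r$ by the same formula. Then $T^r$ acts on each factor
by $\zeta U^r$. Since $\zeta$ is an automorphism of $L$ commuting with $U$, the
valuations of the eigenvalues of $T$ are those of $U$ on $L$, each repeated $r$
times. So the number $\nu$ of eigenvalues of $T$ of valuation $\alpha$ satisfies
$\nu\leq r\,d(k,\alpha)$.

We check the assumptions of Lemma \ref{Jensen}. Let $\Sigma$ be the basis of
$L^r$ consisting of $r$ copies of the basis of $L$, and let $w_i$ be the depth.
Let $\Sigma_0$ be the set of vectors whose factor in $V_j^{(m)}$ is $X_r^{jP}$.
Dropping this factor identifies $\Sigma_0$ with the basis of $L_0^r$. The other
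vectors have depth at least $P$, so (\ref{J1}) follows from Lemma \ref{Matrix}.

For $g\in I_1\eta I_1$, the diagonal block of $g$ on $B_n\otimes X_r^{jP}$ is
$g_{rr}^{jP}$ times the matrix of $g$ on $B_n$. By (\ref{EqnCoset}), we have
$g_{rr}^{jP}\equiv 1\bmod\varpi^P$, and the column of the latter matrix at a
monomial $e$ is divisible by $\varpi^{w(e)}$. As the matrices of Lemma
\ref{Matrix} do not depend on the module, we obtain (\ref{J2}).

If $\zeta U^ru=\lambda^ru$ with $u\in L_0\otimes_R\bC_\wp$, then
$(u,\lambda^{-1}Uu,\ldots,\lambda^{1-r}U^{r-1}u)$ is killed by $T_0-\lambda$.
Moreover, putting $V_h=0$ for $h<0$ and using $n-P\leq\theta n$, we have
\[
\rank B_n\geq\rank V_n-r\rank V_{n-P}
\geq\frac{(1-r\theta^{r-1})n^{r-1}}{(r-1)!}-O(n^{r-2}).
\]
By Proposition \ref{New} and (\ref{EqnTheta}), the assumption (\ref{J3}) holds
with $\mu=\lceil\phi\delta n^{r-1}\rceil$ if $n_0$ is large enough.

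Now we apply the lemma with $x=\tau n\leq\alpha$. Lemma \ref{Count} gives
\[
\sum_{i\in\Sigma_0}(\alpha-w_i)_+\leq\delta\alpha^r+O(n^{r-1}).
\]
Since $x\leq P$, a vector of $\Sigma_1$ contributes to the last sum of
(\ref{EqnJensen}) only if its factor in $V_j^{(m)}$ is $X_l^PX_r^{(j-1)P}$ for
some $l<r$. For each $l$ and each of the $r$ copies of $L$, the remaining factor
runs over the basis of a $D$-eigenspace of $S(B_n)$ to which Lemma \ref{Count}
applies. Hence
\[
\sum_{i\in\Sigma_1}(P+x-w_i)_+\leq(r-1)\delta x^r+O(n^{r-1})
=\frac{\phi\tau}{r}\delta n^r+O(n^{r-1}).
\]
Substituting these into (\ref{EqnJensen}), we obtain
\begin{align*}
P\nu&\geq\phi\delta n^{r-1}(P-\alpha+\tau n)-\delta\alpha^r
-\frac{\phi\tau}{r}\delta n^r-O(n^{r-1})\\
&=\delta n^{r-1}(\phi P-bn)-O(n^{r-1}).
\end{align*}
As $n\leq(1+\theta)P$, this yields
\[
r\,d(k,\alpha)\geq\nu\geq\delta\bigl(\phi-(1+\theta)b\bigr)n^{r-1}-O(n^{r-2}).
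\]
The leading coefficient is positive by (\ref{EqnTheta}), and the theorem follows
after enlarging $n_0$.
\end{proof}

\begin{thm}\label{Main}
Under {\rm (H1)} and {\rm (H2)}, both assertions of Theorem \ref{MainIntro}
hold.
\end{thm}
\begin{proof}
Lemma \ref{Hodge} (\ref{Hodge1}) gives
$\lambda_i(k)\geq\frac12(i/d)^{1/(r-1)}-1$. For the upper bound, let $P$ be the
least $p$-power with $\theta P\geq n_0$ and $c(\theta P)^{r-1}\geq i$. Then
$P=O(i^{1/(r-1)})$. Let $k\geq 2P+r$. The interval $[\theta P,(1+\theta)P)$
contains an integer $n\equiv k-r\bmod P$, and $n\leq k-r$. By Theorem
\ref{Propagate}, the slope $(r-1)n/r\leq P$ occurs at least $i$ times in $S_k$.
Thus $\lambda_i(k)$ exists and is at most $P$. This proves the first assertion.

For $\beta\geq 0$, apply it to $i=\lfloor M(\beta)\rfloor+1$. By Lemma
\ref{Hodge} (\ref{Hodge1}), we find a constant $C_1>1$ such that $S_k$ has a
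slope in the interval $(\beta,C_1(\beta+1)]$ whenever $k\geq C_1(\beta+1)$. Put
$\beta_s=(2C_1)^s$. By induction on $s$, the slope $\alpha_s(k)$ exists and is at
most $\beta_s$ for $k\geq\beta_s$.

Now let $P$ be the least $p$-power exceeding $\beta_sM(\beta_s)$. By Lemma
\ref{Hodge} (\ref{Hodge2}), for $k\geq P+r$ the slopes $\leq\beta_s$ on $S_k$ and
on $S_{k+P}$ agree, including multiplicities. Since $P=O(\beta_s^r)$, the second
assertion holds for a large enough $C$.
\end{proof}

\section{Remarks}

Let $\kappa\in\bZ_p$. The congruence in the proof of Lemma \ref{Hodge} shows that
$\Phi_k$ converges to a power series $\Phi^\dagger_\kappa$ when $k$ tends to
infinity and converges $p$-adically to $\kappa$. By Theorem \ref{Main}, under
(H1) and (H2) this entire series has infinitely many zeros for every $\kappa$.
For large $x$, its Newton polygon lies between two curves of the form
$y=c'x^{r/(r-1)}$ with $c'>0$, independent of $\kappa$. For $r=2$ these are
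parabolas, like the bounds used in \cite{Wan} for elliptic modular forms.

We have not removed the assumptions (H1) and (H2). Without (H1), the newforms we
use do not exist for certain residue classes of $n$. The inequality of Lemma
\ref{Num} fails for $r=Q=2$, where the proportion of newforms is $1/3$ and
$b(1/3)=7/18$. For $A=\bF_q[t]$ and $r=2$ little is lost. Indeed, if $\wp$ has
degree one, then the conclusion of Theorem \ref{MainIntro} for
$\Gamma_1(\frn\wp)$ follows from \cite[Theorem 4.1]{Ha4}, the inclusion
$S_k(\Gamma_1(\wp))\subseteq S_k(\Gamma_1(\frn\wp))$ and Lemma \ref{Hodge}. So the
only levels $\Gamma_1(\frn\wp)$ left open are those with $\frn=A$, $q$ odd and
$\deg\wp\geq 2$.

Finally, the character of $D$ used in the proof of Theorem \ref{Propagate}
depends on $k$ and $P$. Thus our bounds concern the whole space $S_k$, and we do
not obtain them for a single nebentypus character, such as for level
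$\Gamma_0(\wp)$.

\end{document}
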